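\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ex}{exc}

\title{When is chromatic number polynomial in the size of\\ a complete multipartite subgraph?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esperet conjectured that, in a hereditary class of graphs, any bound on chromatic number in terms of clique number can be
replaced by a polynomial one. Bria\'nski, Davies and Walczak disproved this. Scott and Seymour asked whether it becomes true when
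clique number is replaced by $\tau_d$, the largest $t$ for which the complete $d$-partite graph with parts of size $t$ is a subgraph.
They singled out the case $d=2$, where the analogous statement for average degree is now a theorem.

We show that the answer is no for every $d\ge 2$. Indeed, Esperet's conjecture fails even for graphs with no induced diamond and no short
hole, and every function $f$ with $f(t)\ge 2t+2$ is the optimal bound for some hereditary class of such graphs. For $d=2$ we also
determine exactly which finite sets of forbidden induced subgraphs make the answer yes: the set must contain a graph whose blocks are
complete, and a graph whose blocks are complete bipartite. Our construction also proves a conjecture of Gir\~ao, Illingworth, Powierski,
Savery, Scott, Tamitegama and Tan: for every graph $F$ with a cycle, there are graphs with the same girth as $F$ and arbitrarily large chromatic
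number whose $F$-free induced subgraphs have bounded chromatic number.
\end{abstract}

\section{Introduction}

Esperet~\cite{esperet} proposed the following:
\begin{thm}\label{esperet}
{\bf False conjecture: }Every $\chi$-bounded hereditary class is polynomially $\chi$-bounded.
\end{thm}
(A class of graphs is {\em hereditary} if it contains all induced subgraphs of its members. It is {\em $\chi$-bounded} if for some function $f$
its members satisfy $\chi(G)\le f(\omega(G))$, where $\chi$ and $\omega$ are chromatic number and clique number; and {\em polynomially} so if $f$ can be
a polynomial.)

Bria\'nski, Davies and Walczak~\cite{bdw} refuted this, building on work of Carbonero, Hompe, Moore and Spirkl~\cite{chms}. Their graphs
contain large complete bipartite subgraphs, and so one might hope to save \ref{esperet} by taking such subgraphs into account. Write $K_d(t)$ for the
complete $d$-partite graph with parts of size $t$, and $\tau_d(G)$ for the largest $t\ge 0$ such that $K_d(t)$ is a subgraph of $G$, not necessarily
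induced. We define {\em $(\chi,\tau_d)$-bounded} and {\em polynomially $(\chi,\tau_d)$-bounded} classes as above, with $\tau_d$ in place of $\omega$.
Scott and Seymour~\cite{poly5} posed the following, attributing it to a referee, and drew particular attention to the case $d=2$:
\begin{thm}\label{question}
{\bf Question: }Is every $(\chi,\tau_d)$-bounded hereditary class polynomially $(\chi,\tau_d)$-bounded?
\end{thm}

This is trivial for $d=1$, and for larger $d$ there is a good deal of evidence in its favour. Say that $G$ is {\em $H$-free} if it has no induced copy of $H$, and
{\em $\cH$-free} if it is $H$-free for all $H\in\cH$. Scott, Seymour and Spirkl~\cite{poly1} proved:
\begin{thm}\label{forest}
If $H$ is a forest, the class of $H$-free graphs is polynomially $(\chi,\tau_2)$-bounded.
\end{thm}
The same holds for every $\tau_d$ when $H$ is a tree of radius two, by Scott and Seymour~\cite{poly5}, and when $H$ is a path or a broom, by Nguyen, Scott and
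Seymour~\cite{poly8}. Moreover, Gir\~ao and Hunter~\cite{gh}, and independently Bourneuf, Buci\'c, Cook and Davies~\cite{bbcd}, showed that the case $d=2$ of
\ref{question} has a positive answer for all hereditary classes if chromatic number is replaced by average degree.

Nevertheless, the answer to \ref{question} is negative. A {\em diamond} is $K_4$ with an edge deleted, and a {\em hole} is an induced cycle of length at least four.
Our first main result is:
\begin{thm}\label{cliques}
For all integers $g\ge 4$ and $q\ge t\ge 2$, there is a graph $G$ with no induced diamond and no hole of length at most $g$, such that
$\omega(G)=t$ and $\chi(G)=q$, and every induced subgraph $H$ with $\omega(H)<t$ satisfies $\chi(H)\le 2\omega(H)+2$.
\end{thm}
\begin{thm}\label{binding}
Let $g\ge 4$, and let $f(t)\ge 2t+2$ be an integer for each $t\ge 2$. There is a hereditary class $\cC$ of graphs with no induced diamond and no hole of length at most
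$g$, such that for each $t\ge 2$, the largest chromatic number of a member of $\cC$ with clique number $t$ is exactly $f(t)$.
If $f$ is not bounded by a polynomial, then for every $d\ge 2$, $\cC$ is $(\chi,\tau_d)$-bounded but not polynomially $(\chi,\tau_d)$-bounded.
\end{thm}
For comparison, the theorem of~\cite{bdw} realizes every $f$ with $f(t)\ge\binom{3t+1}{3}$, and does not restrict diamonds or holes. So \ref{binding} also lowers that
threshold from cubic to linear.

In view of this, one would like to know what it is about forests that makes \ref{forest} true. A {\em block graph} is a graph whose 2-connected induced subgraphs are all
complete; and let us call a graph a {\em biclique-block graph} if its 2-connected induced subgraphs are all complete bipartite. Our second main result settles the case $d=2$ of
\ref{question} within every class defined by finitely many forbidden induced subgraphs:
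\begin{thm}\label{dichotomy}
For a finite set $\cH$ of graphs, the following are equivalent:
\begin{itemize}
\item every $(\chi,\tau_2)$-bounded hereditary class of $\cH$-free graphs is polynomially $(\chi,\tau_2)$-bounded;
\item some member of $\cH$ is a block graph, and some member of $\cH$ is a biclique-block graph.
\end{itemize}
\end{thm}
A graph is of both kinds if and only if it is a forest, so forests are the only graphs that work on their own.

There is a similar result for \ref{esperet} itself. Chudnovsky, Cook, Davies and Oum~\cite{ccdo} call a hereditary class {\em Pollyanna} if all its $\chi$-bounded hereditary
subclasses are polynomially $\chi$-bounded. By \ref{binding}, neither the $C_4$-free graphs nor the diamond-free graphs have this property. More generally:
\begin{thm}\label{pollyanna}
Let $\cH$ be a finite set of graphs. If the class of $\cH$-free graphs is Pollyanna, then $\cH$ contains a block graph. The converse holds if $\cH$ contains a complete bipartite graph.
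\end{thm}

Our construction is not limited to cliques. Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan~\cite{gipsstt} showed that for every graph $F$ with an edge, there are graphs
with the same clique number as $F$ and arbitrarily large chromatic number, whose $F$-free induced subgraphs have chromatic number at most a constant $c_F$. They proved a version for odd
girth, and conjectured one for girth. We prove their conjecture, with a constant that depends only on $\chi(F)$:
\begin{thm}\label{girth}
For every graph $F$ with a cycle, there are graphs with arbitrarily large chromatic number, and with the same girth and clique number as $F$, in which every $F$-free induced subgraph has
chromatic number at most $2\chi(F)+1$.
\end{thm}
The bound cannot be less than $\chi(F)-1$, as one sees by deleting a vertex from a copy of $F$.

Let us say where the ideas come from. Placing copies of a graph on the edges of a hypergraph of large girth~\cite{eh} is a method of Ne\v{s}et\v{r}il and R\"odl~\cite{nr}. Random
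multipartite graphs with widely separated scales were used by Pyber, R\"odl and Szemer\'edi~\cite{prs}, and for chromatic number by Janzer, Steiner and Sudakov~\cite{jss}. In those papers the
parts have very different sizes; here the sizes are essentially equal and the degrees differ. The positive half of \ref{dichotomy} rests on an induced relative of a theorem of Diskin, Hoshen,
Krivelevich and Zhukovskii~\cite{dhkz}. We prove it with a tree-indexed random walk, a device that Bierbaumer and Buci\'c~\cite{bb} used to find induced trees, together with one quoted
extremal result, \ref{kst} below.

Two questions are left unanswered here. For $d\ge 3$ we obtain only the negative half of the analogue of \ref{dichotomy} (see \ref{necessary}); and we do not know whether the factor two in
\ref{cliques} is needed.

Graphs are finite and simple, and a 2-connected graph has at least three vertices. We write $|G|$ for $|V(G)|$, $G[X]$ for the subgraph induced on $X$, and $\chi(X)$ for $\chi(G[X])$.
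The set $\{1,\ldots,q\}$ is denoted by $[q]$.

\section{Some lemmas about set systems}

Let $\cP$ be a set of subsets of $V(G)$. We say that $\cP$ {\em covers} $G$ if every edge of $G$ has both ends in some member of $\cP$. The {\em incidence graph} of $\cP$ is the bipartite graph
with parts $V(G)$ and $\cP$ in which $v$ is adjacent to $P$ when $v\in P$. We say $\cP$ has {\em girth more than $g$} if its incidence graph has no cycle of length at most $2g$.
If $g\ge 2$, this implies that two members of $\cP$ share at most one vertex.

\begin{thm}\label{local}
Let $g\ge 2$, and let $\cP$ cover $G$ and have girth more than $g$. Then every 2-connected subgraph of $G$ with at most $g$ vertices has its vertex set inside a member of $\cP$.
\end{thm}
\Proof
Each edge lies in a unique member of $\cP$. In a 2-connected graph every two edges lie on a common cycle, so it suffices to show that if $C$ is a cycle of length at most $g$, then all its edges
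lie in the same member. If not, there is a vertex $v$ of $C$ whose two edges in $C$ lie in different members $P,P'$. The path $C\setminus v$ gives a walk of the incidence graph from $P$ to $P'$ that
avoids $v$ and uses at most $g-1$ vertices of $G$. Shortening this walk to a path and adding $v$ gives a cycle of length at most $2g$, a contradiction. This proves \ref{local}.~\bbox

For $W\subseteq V(G)$, the {\em excess} of $W$ with respect to $\cP$ is
$$\ex_{\cP}(W)=\sum_{P\in \cP}\max(|P\cap W|-1,0).$$
If the incidence graph is a forest, then every nonempty set $W$ has excess less than $|W|$. The next lemma says that a slightly larger excess costs at most one colour.

\begin{thm}\label{sparse}
Let $k\ge 2$ be an integer, let $\cP$ cover $G$, and let $Y\subseteq V(G)$. Suppose that $\chi(Y\cap P)\le k$ for all $P\in \cP$, and $\ex_{\cP}(W)<7|W|/6$ for all nonempty $W\subseteq Y$.
Then $\chi(Y)\le k+1$.
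\end{thm}
\Proof
Suppose not, and choose $W\subseteq Y$ minimal with $\chi(W)>k+1$. Let $\cQ$ be the set of $P\in\cP$ with $|P\cap W|\ge 2$; thus $\cQ\ne\emptyset$. Let $S$ be the set of vertices of $W$ that
belong to at least two members of $\cQ$. If $P\in \cQ$ and $v\in (P\cap W)\setminus S$, then all neighbours of $v$ in $W$ belong to $P$.
\\
\\
(1) {\em $|P\cap S|\ge 2$ for each $P\in \cQ$.}
\\
\\
Otherwise $R=(P\cap W)\setminus S$ is nonempty, and so $W\setminus R$ has a $(k+1)$-colouring. The set $P\cap W$ also has one, and by permuting colours we can make the two agree on
$P\cap S$, which has at most one vertex. Together they colour $W$, a contradiction. This proves (1).
\\
\\
(2) {\em If $v\in S$ belongs to exactly two members $P,P'$ of $\cQ$, then one of $|P\cap S|,|P'\cap S|$ is at least three.}
\\
\\
Suppose that $P\cap S=\{u,v\}$ and $P'\cap S=\{u',v\}$, and let $R=((P\cup P')\cap W)\setminus\{u,u'\}$. Take a $(k+1)$-colouring of $W\setminus R$. Since $k+1\ge 3$, we can give $v$ a colour
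different from those of $u,u'$. The set $P\cap W$ has a $(k+1)$-colouring in which $u,v$ have different colours (use $k$ colours, and then give $v$ a new one). After permuting colours, it agrees
with the colours already given to $u,v$. Colour $P'\cap W$ in the same way. Every edge of $G[W]$ with an end in $R$ lies in $P$ or in $P'$, so this is a $(k+1)$-colouring of $W$, a contradiction.
This proves (2).

\bigskip

By (1), $S\ne \emptyset$, and
$$\ex_{\cP}(S)=\sum_{P\in\cQ}(|P\cap S|-1)=\sum_{v\in S}\ \sum_{P\in \cQ:\ v\in P}\left(1-\frac{1}{|P\cap S|}\right).$$
Each inner sum has at least two terms, all at least $1/2$. By (2), either it has at least three terms or one of its terms is at least $2/3$. Hence $\ex_{\cP}(S)\ge 7|S|/6$, a contradiction.
This proves \ref{sparse}.~\bbox

The last lemma of this section will be used for the positive results.

\begin{thm}\label{spread}
Let $r\ge 2$ and $N\ge 1$ be integers, and let $\cJ$ be a set of $r$-element subsets of a finite set $V$. Then either
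\begin{itemize}
\item $V$ can be partitioned into at most $2rN$ sets, none including a member of $\cJ$; or
\item there is a random member $S$ of $\cJ$ such that $\Pr(u,v\in S)\le \Pr(v\in S)/N$ for all distinct $u,v\in V$.
\end{itemize}
\end{thm}
\Proof
We may assume that $\cJ\ne\emptyset$. Consider the matrix with a row for each $S\in \cJ$, a column for each ordered pair $(v,u)$ of distinct elements of $V$, and entries
$\mathbf{1}[u,v\in S]-\mathbf{1}[v\in S]/N$. If the second outcome fails, every convex combination of the rows has a positive entry. By the minimax theorem, some convex combination of the
columns has all entries positive. Let its coefficients be $y(v,u)$, and put $y(v)=\sum_{u\ne v} y(v,u)$. Then for each $S\in \cJ$,
$$\sum_{v\in S}\Big(\sum_{u\in S\setminus\{v\}}y(v,u)-\frac{y(v)}{N}\Big)>0,$$
and so $y(v,u)>y(v)/(rN)$ for some distinct $u,v\in S$.

Form a digraph on $V$ with an edge from $v$ to $u$ whenever $y(v,u)>y(v)/(rN)$. All outdegrees are at most $rN-1$, so every non-null subgraph of its underlying graph has a vertex of degree at most
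$2rN-2$. Hence the underlying graph is $2rN$-colourable. Every member of $\cJ$ contains both ends of an edge of this graph, so the first outcome holds. This proves \ref{spread}.~\bbox

\section{Patchworks}

Let $\cF$ be a set of graphs. An {\em $\cF$-patchwork} is a pair $(G,\cP)$, where $\cP$ covers $G$, and $G[P]$ is isomorphic to a member of $\cF$ for each $P\in\cP$. We call the members of $\cP$
{\em patches}. All our negative results come from the following:

\begin{thm}\label{patchwork}
Let $\cF$ be a nonempty finite set of graphs, each with at least one edge. Let $g\ge 2$ and $q$ be integers, with $q\ge \chi(F)$ for all $F\in\cF$. Then there is an $\cF$-patchwork $(G,\cP)$, where
$\cP$ has girth more than $g$, such that:
\begin{itemize}
\item every member of $\cF$ is isomorphic to $G[P]$ for some patch $P$;
\item $\chi(G)=q$, and every stable set of $G$ has fewer than $|G|/(q-1)$ vertices; and
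\item if $F\in \cF$, $k\ge 2$ is an integer, and $U\subseteq V(G)$ is such that $G[U]$ is $F$-free and $\chi(U\cap P)\le k$ for every patch $P$, then $\chi(U)\le \chi(F)+k+1$.
\end{itemize}
\end{thm}

Here is the plan. We take $q$ stable sets $V_1,\ldots,V_q$ of about the same size, and scatter patches over them at random. The {\em level} of a patch is the largest $b$ such that the patch meets $V_b$.
Patches will be far more plentiful at each level than at the next. Now let $G[U]$ be $F$-free, and fix $b$. If $U\cap V_a$ is large enough to matter at level $b$, then it is enormous by the standards of
all earlier levels. So this happens for fewer than $\chi(F)$ values of $a<b$, since otherwise $U$ would include a copy of $F$. That allows us to colour $U$ greedily, one set $V_b$ at a time, apart from the
neighbours of the sets that are too small to matter. These exceptional vertices will satisfy the hypothesis of \ref{sparse}.

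For the rest of this section, fix $\cF,g,q$ as in \ref{patchwork}, and let $h$ be the largest number of vertices of a member of $\cF$. A {\em type} is a pair $(F,\phi)$, where $F\in \cF$ and
$\phi:V(F)\to[q]$ is a proper colouring; its {\em level} is the largest value of $\phi$. Let $K$ be the number of types. Put $\eps_{q+1}=1/(4q^2)$. For $b=q,q-1,\ldots,1$ in turn, define
$$D_b=\left\lceil q\,\eps_{b+1}^{-h}\right\rceil,\qquad m_b=KD_b,\qquad \Delta_b=8qhm_b;$$
then choose $\eta_b$ with
$$0<\eta_b\le \eps_{b+1}\qquad\text{and}\qquad eq\exp(2^hm_b)\,\eta_b^{1/12}\le \frac1{8q};$$
and then define
$$\eps_b=\frac{\eta_b}{12q^2h\Delta_b^2}.$$
Thus $\eps_1<\eta_1\le \eps_2<\eta_2\le\cdots<\eta_q\le\eps_{q+1}$, and $D_1\ge D_2\ge \cdots\ge D_q$.

\begin{thm}\label{random}
For all sufficiently large integers $n$, there is an $\cF$-patchwork $(G,\cP)$, where $\cP$ has girth more than $g$ and $|G|\ge qn-n/4$, and a partition of $V(G)$ into stable sets $V_1,\ldots,V_q$, each of size at
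most $n$, with the following properties. For each $b\in [q]$, writing $\cP_b$ for the set of patches of level at least $b$:
\begin{itemize}
\item[{\rm (a)}] every vertex belongs to at most $\Delta_b$ members of $\cP_b$;
\item[{\rm (b)}] if $(F,\phi)$ is a type of level $b$, and $X\subseteq V(G)$ satisfies $|X\cap V_a|\ge \eps_{b+1}n$ for every value $a$ of $\phi$, then there is a patch $P\subseteq X$ and an isomorphism from
$F$ to $G[P]$ that maps each $x\in V(F)$ into $V_{\phi(x)}$; and
\item[{\rm (c)}] $\ex_{\cP_b}(W)<13|W|/12$ for every $W\subseteq V(G)$ with $1\le |W|\le \eta_bn$.
\end{itemize}
\end{thm}
\Proof
Let $V_1',\ldots,V_q'$ be disjoint sets of size $n$, with union $V'$. For each $b$ and each type $(F,\phi)$ of level $b$, choose $D_bn$ random maps $\psi:V(F)\to V'$, where $\psi(x)$ is uniform in
$V'_{\phi(x)}$, and all choices are independent. We call these maps {\em samples}, of that type and level. There are at most $m_bn$ samples of level at least $b$.
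\\
\\
(1) {\em With probability $1-o(1)$, for every $b$, every type $(F,\phi)$ of level $b$, and every $X\subseteq V'$ with $|X\cap V'_a|\ge \eps_{b+1}n$ for each value $a$ of $\phi$, some sample of this type has its image
in $X$.}
\\
\\
For a given type and set $X$, each sample of the type has its image in $X$ with probability at least $\eps_{b+1}^h$. So the probability that none does is at most $\exp(-\eps_{b+1}^hD_bn)\le e^{-qn}$.
There are at most $K2^{qn}$ choices of the type and $X$. This proves (1).

\bigskip

For $W\subseteq V'$ and a sample $\psi$, let $j(\psi,W)$ be the number of $x$ with $\psi(x)\in W$. Let $Z_b(W)$ be the sum of $\max(j(\psi,W)-1,0)$ over all samples $\psi$ of level at least $b$.
\\
\\
(2) {\em With probability at least $3/4$, we have $Z_b(W)<13|W|/12$ for all $b\in [q]$ and all $W\subseteq V'$ with $1\le |W|\le\eta_bn$.}
\\
\\
Fix $b$ and $W$, and let $w=|W|$ and $\rho=w/n$; so $\rho\le \eta_b<1$. For each sample $\psi$, the probability that $j(\psi,W)=j$ is at most $\binom hj\rho^j$. Hence
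$$\mathbb E\left[\rho^{-\max(j(\psi,W)-1,0)}\right]\le 1+\sum_{j=2}^h\binom hj\rho^j\rho^{-(j-1)}\le 1+2^h\rho.$$
By independence, $\mathbb E[\rho^{-Z_b(W)}]\le (1+2^h\rho)^{m_bn}\le \exp(2^hm_bw)$, and Markov's inequality gives
$$\Pr\big(Z_b(W)\ge 13w/12\big)\le \rho^{13w/12}\exp(2^hm_bw).$$
There are $\binom{qn}{w}\le (eq/\rho)^w$ sets of size $w$. So the probability that one of them fails for this value of $b$ is at most
$$\left(eq\exp(2^hm_b)\rho^{1/12}\right)^w\le (8q)^{-w}.$$
The sum of this over all $w\ge 1$ and $b\in[q]$ is less than $1/4$. This proves (2).

\bigskip

Join each sample to the vertices in its image, forming a bipartite graph, and call a cycle of this graph {\em short} if it has length at most $2g$.
\\
\\
(3) {\em With probability $1-o(1)$, the number of short cycles plus the number of non-injective samples is at most $n/8$.}
\\
\\
The image of a sample contains two given vertices with probability at most $h^2/n^2$. So the expected number of cycles of length $2\ell$ is at most
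$(qn)^\ell(m_1n)^\ell(h^2/n^2)^\ell=(qm_1h^2)^\ell$. The expected number of non-injective samples is at most $m_1h^2$. These bounds do not depend on $n$, and so Markov's inequality proves (3).

\bigskip

For large $n$, we can fix samples satisfying the conclusions of (1), (2) and (3). Delete from $V'$ one vertex of each short cycle, and one vertex in the image of each non-injective sample. For each $b$, also delete
every vertex that lies in the images of more than $\Delta_b$ samples of level at least $b$; there are at most $hm_bn/\Delta_b=n/(8q)$ such vertices. In total at most $n/4$ vertices are deleted. Let $V_a$ be
what remains of $V_a'$.

Keep the samples whose images contain no deleted vertex, and let $\cP$ be the set of their images. Let $G$ have vertex set $V_1\cup\cdots\cup V_q$, and an edge $\psi(x)\psi(y)$ for each kept sample $\psi$,
of type $(F,\phi)$ say, and each edge $xy$ of $F$. The kept samples are injective and form no short cycle. So $\cP$ has girth more than $g$, and the images of two kept samples share at most one vertex.
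Hence each kept sample is an isomorphism onto an induced subgraph of $G$, and $(G,\cP)$ is an $\cF$-patchwork. Each $V_a$ is stable, since the colourings $\phi$ are proper. Now (a) holds by the
deletions, (b) by (1), and (c) by (2), because $\ex_{\cP_b}(W)\le Z_b(W)$. This proves \ref{random}.~\bbox

\noindent{\bf Proof of \ref{patchwork}.}\ \
Take $n$, $(G,\cP)$ and $V_1,\ldots,V_q$ as in \ref{random}. Each $V_a$ has size at least $3n/4\ge \eps_{q+1}n$, so (b) with $X=V(G)$ gives the first assertion.

Let $S$ be a stable set, and suppose that $|S\cap V_a|,|S\cap V_{a'}|\ge \eps_{q+1}n$ for some $a\ne a'$. Choose a type $(F,\phi)$ in which some edge has ends coloured $a,a'$. Applying (b) with
$X=S\cup (V(G)\setminus(V_a\cup V_{a'}))$ gives an edge with both ends in $S$, a contradiction. Thus $|S|\le n+q\eps_{q+1}n=n+n/(4q)$, and so
$$(q-1)|S|<(q-1)n+n/4<|G|.$$
Since $V_1,\ldots,V_q$ are stable, the second assertion follows.

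Now let $F,k,U$ be as in the third assertion, and put $U_a=U\cap V_a$. For $b\in [q]$, define
$$A_b=\{a:\ 1\le a<b\text{ and } |U_a|\ge \eps_bn\}.$$
Let $Y_b$ be the set of vertices in $U_b$ that have a neighbour in $U_a$ for some $a<b$ with $a\notin A_b$, and let $Y=Y_1\cup\cdots\cup Y_q$.
\\
\\
(1) {\em $\chi(U\setminus Y)\le \chi(F)$.}
\\
\\
Suppose that $|A_b|\ge \chi(F)$ for some $b$. Then there is a type $(F,\phi)$ with all values of $\phi$ in $A_b$. Its level $b'$ is less than $b$, and so $|U_a|\ge \eps_bn\ge \eps_{b'+1}n$ for each value $a$ of
$\phi$. By (b), $G[U]$ is not $F$-free, a contradiction.

Thus $|A_b|<\chi(F)$ for all $b$. So we may colour $1,\ldots,q$ in turn with $\chi(F)$ colours, giving each $b$ a colour not used on $A_b$. Give each vertex of $U_b\setminus Y_b$ the colour of $b$. If there is an
edge between $U_a\setminus Y_a$ and $U_b\setminus Y_b$ with $a<b$, then $a\in A_b$ by the definition of $Y_b$; so the colouring is proper. This proves (1).
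\\
\\
(2) {\em $\Delta_1|Y_1|+\cdots+\Delta_b|Y_b|\le \eta_bn/12$ for each $b\in[q]$.}
\\
\\
Let $c\le b$. Every edge with an end in $V_c$ lies in a member of $\cP_c$, and so by (a), each vertex has at most $h\Delta_c$ neighbours in $V_c$. The sets $U_a$ with $a<c$ and $a\notin A_c$ have at most
$q\eps_cn$ vertices in total. Therefore
$$\Delta_c|Y_c|\le qh\Delta_c^2\eps_cn=\frac{\eta_cn}{12q}\le \frac{\eta_bn}{12q}.$$
Summing over $c\le b$ proves (2).
\\
\\
(3) {\em $\ex_{\cP}(W)<7|W|/6$ for every nonempty $W\subseteq Y$.}
\\
\\
By (2), $|W|\le \eta_qn$. Choose $b$ minimum with $|W|\le \eta_bn$. By (c), the patches in $\cP_b$ contribute less than $13|W|/12$ to $\ex_{\cP}(W)$. If $b=1$ there are no other patches, so we assume that $b>1$.
The other patches are subsets of $V_1\cup\cdots\cup V_{b-1}$. A vertex of $V_c$ belongs only to patches in $\cP_c$, and hence to at most $\Delta_c$ patches altogether. So by (2) and the choice of $b$, the other patches
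contribute at most
$$\sum_{c<b}\Delta_c|Y_c|\le \frac{\eta_{b-1}n}{12}<\frac{|W|}{12}.$$
This proves (3).

\bigskip

By (3) and \ref{sparse}, $\chi(Y)\le k+1$. With (1), this gives $\chi(U)\le \chi(F)+k+1$, and proves \ref{patchwork}.~\bbox

\section{Classes with no polynomial bound}

We now apply \ref{patchwork} with various choices of $\cF$. We begin with \ref{cliques}, in a slightly stronger form (diamonds and holes are 2-connected and not complete).

\begin{thm}\label{cliques2}
For all integers $g\ge 4$ and $q\ge t\ge 2$, there is a graph $G$ with $\omega(G)=t$ and $\chi(G)=q$, such that every induced subgraph with at most $g$ vertices is a block graph, and every induced subgraph $H$ with
$\omega(H)<t$ satisfies $\chi(H)\le 2\omega(H)+2$.
\end{thm}
\Proof
We may assume that $g>t$. Apply \ref{patchwork} with $\cF=\{K_2,\ldots,K_t\}$. Then $\chi(G)=q$ and $\omega(G)\ge t$. By \ref{local}, every 2-connected induced subgraph with at most $g$ vertices lies in a patch, and so
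is complete with at most $t$ vertices; in particular $\omega(G)=t$. Let $H=G[U]$ have clique number $s<t$; we may assume that $s\ge 2$. Then $H$ is $K_{s+1}$-free, where $K_{s+1}\in\cF$; and $|U\cap P|\le s$ for every
patch $P$. Hence $\chi(H)\le (s+1)+s+1$. This proves \ref{cliques2}.~\bbox

\noindent{\bf Proof of \ref{binding}.}\ \
For each $t\ge 2$, let $G_t$ be given by \ref{cliques2} with $q=f(t)$, and let $\cC$ be the class of graphs isomorphic to an induced subgraph of some $G_t$. Let $H$ be an induced subgraph of $G_t$, with $\omega(H)=s\ge 2$.
If $s=t$ then $\chi(H)\le f(s)$, and if $s<t$ then $\chi(H)\le 2s+2\le f(s)$. The value $f(s)$ is attained by $G_s$.

Now let $d\ge 2$ and $G\in \cC$. Since $G$ has no induced diamond or $C_4$, the vertex set of every four-cycle is a clique. Any two vertices in the same part of $K_d(t)$ lie on a four-cycle, so the vertex set of every
$K_d(t)$ subgraph of $G$ is a clique. Thus $\tau_d(G)=\lfloor\omega(G)/d\rfloor$, and the last assertion follows. This proves \ref{binding}.~\bbox

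There are also counterexamples to \ref{question} with clique number at most $d$. When $d=2$, the graphs below are triangle-free, and their chromatic number can grow at any prescribed rate.

\begin{thm}\label{multipartite}
Let $d\ge 2$ and $g>d$ be integers, and let $f(t)\ge 2d+1$ be an integer for each $t\ge 1$. There is a $(\chi,\tau_d)$-bounded hereditary class $\cC$ such that
\begin{itemize}
\item every 2-connected member of $\cC$ with at most $g$ vertices is complete multipartite with at most $d$ parts; and
\item for each $t\ge 1$, the largest chromatic number of a graph $G\in\cC$ with $\tau_d(G)=t$ is exactly $f(t)$.
\end{itemize}
\end{thm}
\Proof
For each $t\ge 1$, let $G_t$ be given by \ref{patchwork} with $\cF=\{K_d(t)\}$ and $q=f(t)$, and with $g$ replaced by $\max(g,d(t+1))$. Let $\cC$ be the class of graphs isomorphic to an induced subgraph of some $G_t$.
The first bullet follows from \ref{local}. Since $K_d(t+1)$ is 2-connected and has more vertices than a patch, \ref{local} also shows that $\tau_d(G_t)=t$. An induced subgraph $H$ of $G_t$ with $\tau_d(H)<t$ is $K_d(t)$-free,
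and so $\chi(H)\le 2d+1$, by \ref{patchwork} with $k=d$. So $\cC$ is $(\chi,\tau_d)$-bounded and the second bullet holds. This proves \ref{multipartite}.~\bbox

Together, the two constructions give the negative half of \ref{dichotomy}, for all $d$.

\begin{thm}\label{necessary}
Let $d\ge 2$, and let $\cH$ be a finite set of graphs, such that every $(\chi,\tau_d)$-bounded hereditary class of $\cH$-free graphs is polynomially $(\chi,\tau_d)$-bounded. Then $\cH$ contains a block graph, and $\cH$ contains a graph
whose 2-connected induced subgraphs are all complete multipartite with at most $d$ parts.
\end{thm}
\Proof
Choose $g>\max(d,4)$ with $g\ge |H|$ for all $H\in\cH$, and let $f(t)=(2d+1)2^t$. If $\cH$ contains no block graph, then by \ref{cliques2} the class constructed in the proof of \ref{binding} is $\cH$-free. If $\cH$ contains no
graph of the second kind, then the class of \ref{multipartite} is $\cH$-free. Both classes are $(\chi,\tau_d)$-bounded, and neither is polynomially so. This proves \ref{necessary}.~\bbox

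\noindent{\bf Proof of \ref{girth}.}\ \
Apply \ref{patchwork} with $\cF=\{F\}$, $g=|F|+1$ and any $q\ge\chi(F)$. The graph $G$ contains $F$. By \ref{local}, every cycle of length at most $|F|$ lies in a patch, and so would any clique of size $\omega(F)+1$. Thus $G$ has
the same girth and clique number as $F$. Taking $k=\chi(F)$ in \ref{patchwork} shows that its $F$-free induced subgraphs are $(2\chi(F)+1)$-colourable. This proves \ref{girth}.~\bbox

\section{Trees of cliques and bicliques}

We turn to the positive results. We need the following polynomial form of the K\H{o}v\'ari--S\'os--Tur\'an theorem, proved by Hunter, Milojevi\'c, Sudakov and Tomon~\cite{hmst}; see also~\cite{bbcd,gh}.

\begin{thm}\label{kst}
For every bipartite graph $B$, there exist $a>0$ and $0<\delta\le 1$ such that for every integer $t\ge 1$, every $B$-free graph $G$ with $\tau_2(G)<t$ has at most $(2t)^a|G|^{2-\delta}$ edges.
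\end{thm}

For a graph $J$, a {\em $J$-tree} is a union $J_1\cup\cdots\cup J_m$ of copies of $J$, called its {\em pieces}, such that for $2\le i\le m$, $J_i$ has exactly one vertex in common with $J_1\cup\cdots\cup J_{i-1}$.
Thus the incidence graph between vertices and pieces is a tree.

\begin{thm}\label{jtree}
Let $J$ be a vertex-transitive graph with at least two vertices, let $T$ be a $J$-tree, and let $B$ be bipartite. There exists $c>0$ such that for every integer $t\ge 1$, if $G$ is $\{T,B\}$-free and $\tau_2(G)<t$, then $V(G)$ can be
partitioned into at most $(2t)^c$ sets, each inducing a $J$-free graph.
\end{thm}
\Proof
Let $r=|J|$, let $a,\delta$ be as in \ref{kst}, and let
$$N=\left\lceil\left(9|T|^2(2t)^a\right)^{1/\delta}\right\rceil.$$
Since $2t\ge 2$, we can choose $c$ independent of $t$ with $2rN\le (2t)^c$. Call a random vertex of $G$ {\em spread} if it takes each value with probability at most $1/N$.
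\\
\\
(1) {\em Two independent spread random vertices are equal or adjacent with probability at most $|T|^{-2}$.}
\\
\\
They are equal with probability at most $1/N$. The distribution of a spread vertex is a convex combination of uniform distributions on $N$-element sets. So to bound the probability of adjacency, we may assume that the two
vertices are uniform in $N$-element sets $X,X'$. By \ref{kst} applied to $G[X\cup X']$, there are at most $2(2t)^a(2N)^{2-\delta}$ adjacent pairs in $X\times X'$. Hence the probability in (1) is at most
$$N^{-1}+8(2t)^aN^{-\delta}\le 9(2t)^aN^{-\delta}\le |T|^{-2}.$$
This proves (1).

\bigskip

Suppose that the required partition does not exist. By \ref{spread}, there is a random set $S\subseteq V(G)$, with $G[S]$ isomorphic to $J$, such that $\Pr(u,v\in S)\le \Pr(v\in S)/N$ for all distinct $u,v$.
Given $S$, let $\psi$ be a uniformly random isomorphism from $J$ to $G[S]$. Since $J$ is vertex-transitive, $\psi(x)$ is uniform in $S$ for each $x\in V(J)$. So all the $\psi(x)$ have the same distribution $\pi$, where
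$\pi(v)=\Pr(v\in S)/r$.
\\
\\
(2) {\em If $x,y\in V(J)$ are distinct and $\pi(v)>0$, then conditional on $\psi(x)=v$, the vertex $\psi(y)$ is spread.}
\\
\\
We cannot have $\psi(y)=\psi(x)$; and for $u\ne v$,
$$\Pr(\psi(x)=v,\ \psi(y)=u)\le \Pr(u,v\in S)/r\le \pi(v)/N.$$
This proves (2).

\bigskip

Fix an identification of each piece of $T$ with $J$. For a vertex $w$ of $T$, generate a random map $\Phi:V(T)\to V(G)$ as follows. Choose $\Phi(w)$ with distribution $\pi$. Then process the pieces outwards from $w$, so that when a
piece is reached, $\Phi$ has been defined on exactly one of its vertices. Define $\Phi$ on this piece by a fresh copy of $\psi$, conditioned to take the prescribed value at that vertex. If $n(x)$ denotes the number of pieces containing $x$, then
each possible outcome $\theta$ has probability
$$\prod_{i=1}^m\Pr\left(\psi=\theta|_{V(J_i)}\right)\prod_{x\in V(T)}\pi(\theta(x))^{1-n(x)}.$$
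Thus the distribution of $\Phi$ does not depend on the choice of $w$.
\\
\\
(3) {\em If no piece contains both $x,y\in V(T)$, then $\Phi(x),\Phi(y)$ are equal or adjacent with probability at most $|T|^{-2}$.}
\\
\\
The path between $x$ and $y$ in the incidence tree has a vertex $w\in V(T)$ in its interior. Generate $\Phi$ starting from $w$, and condition on $\Phi(w)$. Then $\Phi(x)$ and $\Phi(y)$ are independent, since they are generated in different
branches of the incidence tree at $w$. By (2), each of them is spread conditional on all choices made before its piece is processed, and hence is spread conditional on $\Phi(w)$. So (1) applies. This proves (3).

\bigskip

There are fewer than $|T|^2$ pairs as in (3). So with positive probability, $\Phi$ maps every such pair to two distinct nonadjacent vertices. Since $\Phi$ maps each piece isomorphically onto an induced subgraph, it is then an isomorphism from
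$T$ to an induced subgraph of $G$, a contradiction. This proves \ref{jtree}.~\bbox

\begin{thm}\label{partition}
Let $B_1$ be a block graph and $B_2$ a biclique-block graph. There exist $c,s>0$ such that for every integer $t\ge 1$, if $G$ is $\{B_1,B_2\}$-free and $\tau_2(G)<t$, then $V(G)$ can be partitioned into at most $(2t)^c$ sets $X$, each with
$\omega(G[X])<s$ and $\tau_2(G[X])<s$.
\end{thm}
\Proof
We may assume that $B_1,B_2$ are connected and have at least two vertices, by adding to each a new vertex with one neighbour in every component. Let $r=\max(|B_1|,|B_2|)$. Every block of $B_1$ is complete. Extending each block to a
copy of $K_r$, using new vertices, shows that $B_1$ is an induced subgraph of a $K_r$-tree $T_1$. Similarly, $B_2$ is an induced subgraph of a $K_{r,r}$-tree $T_2$. Also, $B_2$ is bipartite, since its blocks are.

Thus $G$ is $\{T_1,T_2,B_2\}$-free. Apply \ref{jtree} with $(J,T,B)=(K_r,T_1,B_2)$ and with $(J,T,B)=(K_{r,r},T_2,B_2)$, and take the common refinement of the two partitions. It has at most $(2t)^c$ parts, where $c$ depends only on
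$B_1,B_2$, and each part $X$ induces a $\{K_r,K_{r,r}\}$-free graph. Let $s=4^r$. By Ramsey's theorem, every set of $s$ vertices in $X$ includes a stable set of size $r$. So a $K_{s,s}$ subgraph of $G[X]$ would give an induced $K_{r,r}$, and hence
$\tau_2(G[X])<s$. This proves \ref{partition}.~\bbox

Now we can deduce \ref{dichotomy}, which we state again:
\begin{thm}\label{dichotomy2}
Let $\cH$ be a finite set of graphs. Every $(\chi,\tau_2)$-bounded hereditary class of $\cH$-free graphs is polynomially $(\chi,\tau_2)$-bounded if and only if $\cH$ contains a block graph and $\cH$ contains a biclique-block graph.
\end{thm}
\Proof
The ``only if'' part is \ref{necessary} with $d=2$. For the converse, let $B_1,B_2\in\cH$ be a block graph and a biclique-block graph, and let $c,s$ be as in \ref{partition}. Let $\cC$ be a $(\chi,\tau_2)$-bounded hereditary class of $\cH$-free
graphs. There is a constant $M$ such that every $H\in \cC$ with $\tau_2(H)<s$ is $M$-colourable. For $G\in \cC$, apply \ref{partition} with $t=\tau_2(G)+1$. Each part induces a member of $\cC$, and so
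$$\chi(G)\le M(2\tau_2(G)+2)^c.$$
This proves \ref{dichotomy2}.~\bbox

\noindent{\bf Proof of \ref{pollyanna}.}\ \
Suppose that $\cH$ contains no block graph. Take the class constructed in the proof of \ref{binding}, with $f(t)=4^t$ and with $g\ge|H|$ for all $H\in\cH$. It is $\cH$-free and $\chi$-bounded, but not polynomially $\chi$-bounded.

Conversely, suppose that $\cH$ contains a block graph $B_1$, and a complete bipartite graph $B_2$ with $r$ vertices. Let $c,s$ be as in \ref{partition}, let $\cC$ be a $\chi$-bounded hereditary class of $\cH$-free graphs, and choose $M$ such that
every member of $\cC$ with clique number less than $s$ is $M$-colourable. Let $G\in\cC$, and put $t=\binom{\omega(G)+r-1}{r-1}$. By Ramsey's theorem, every set of $t$ vertices of $G$ includes a stable set of size $r$. Since $G$ is
$K_{r,r}$-free, it follows that $\tau_2(G)<t$. By \ref{partition}, $\chi(G)\le M(2t)^c$, which is at most a polynomial in $\omega(G)$. This proves \ref{pollyanna}.~\bbox

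\begin{thebibliography}{99}
\bibitem{bb} M. Bierbaumer and M. Buci\'c, ``Polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture'', arXiv:2611.06699.

\bibitem{bbcd} R. Bourneuf, M. Buci\'c, L. Cook and J. Davies, ``On polynomial degree-boundedness'', {\em Advances in Combinatorics} (2024).

\bibitem{bdw} M. Bria\'nski, J. Davies and B. Walczak, ``Separating polynomial $\chi$-boundedness from $\chi$-boundedness'', {\em Combinatorica} 44 (2024), 1--8.

\bibitem{chms} A. Carbonero, P. Hompe, B. Moore and S. Spirkl, ``A counterexample to a conjecture about triangle-free induced subgraphs of graphs with large chromatic number'',
{\em J. Combinatorial Theory, Ser. B} 158 (2023), 63--69.

\bibitem{ccdo} M. Chudnovsky, L. Cook, J. Davies and S. Oum, ``Reuniting $\chi$-boundedness with polynomial $\chi$-boundedness'', arXiv:2310.11167.

\bibitem{dhkz} S. Diskin, I. Hoshen, M. Krivelevich and M. Zhukovskii, ``On vertex Ramsey graphs with forbidden subgraphs'', {\em Discrete Math.} 347 (2024).

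\bibitem{eh} P. Erd\H{o}s and A. Hajnal, ``On chromatic number of graphs and set-systems'', {\em Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{esperet} L. Esperet, {\em Graph Colorings, Flows and Perfect Matchings}, Habilitation thesis, Universit\'e Grenoble Alpes, 2017.

\bibitem{gh} A. Gir\~ao and Z. Hunter, ``Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree'', arXiv:2310.18452.

\bibitem{gipsstt} A. Gir\~ao, F. Illingworth, E. Powierski, M. Savery, A. Scott, Y. Tamitegama and J. Tan, ``Induced subgraphs of induced subgraphs of large chromatic number'',
{\em Combinatorica} 44 (2024), 37--62.

\bibitem{hmst} Z. Hunter, A. Milojevi\'c, B. Sudakov and I. Tomon, ``K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families'', {\em J. Combinatorial Theory, Ser. B} 172 (2025), 168--197.

\bibitem{jss} B. Janzer, R. Steiner and B. Sudakov, ``Chromatic number and regular subgraphs'', arXiv:2410.02437.

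\bibitem{nr} J. Ne\v{s}et\v{r}il and V. R\"odl, ``Partitions of vertices'', {\em Comment. Math. Univ. Carolinae} 17 (1976), 85--95.

\bibitem{poly8} T. Nguyen, A. Scott and P. Seymour, ``Polynomial bounds for chromatic number. VIII. Excluding a path and a complete multipartite graph'', arXiv:2303.11766.

\bibitem{prs} L. Pyber, V. R\"odl and E. Szemer\'edi, ``Dense graphs without 3-regular subgraphs'', {\em J. Combinatorial Theory, Ser. B} 63 (1995), 41--54.

\bibitem{poly5} A. Scott and P. Seymour, ``Polynomial bounds for chromatic number. V. Excluding a tree of radius two and a complete multipartite graph'', arXiv:2202.05557.

\bibitem{poly1} A. Scott, P. Seymour and S. Spirkl, ``Polynomial bounds for chromatic number. I. Excluding a biclique and an induced tree'', arXiv:2104.07927.
\end{thebibliography}

\end{document}
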